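\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Pro}{\mathcal P}

\title{Cliques and independent sets in graphs of given edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $r,s\ge3$, we determine the largest asymptotic density of $r$-cliques in a graph with given edge density and at least a given density of independent $s$-sets. It is attained in one of two explicit one-parameter families of graphs with three parts, and both families are needed. We also show that, at each edge density, every non-negative linear combination of clique and independent set densities is maximised by one of two graphs with two parts. In the other direction, we prove for all $r\ge4$ and $k\ge2$ that the $k$-partite Tur\'an graph asymptotically minimises the total number of $r$-cliques and independent $r$-sets among graphs of the same edge density if and only if $k\ge r-1$.
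\end{abstract}

\section{Introduction}

Goodman~\cite{Go} asked for the largest total number of triangles and independent triples in a graph of given order and size, and Olpp~\cite{Ol} answered this question. We study the general problem of how many cliques and independent sets can coexist when the number of edges is prescribed.

Choose vertices of a graph $G$ independently and uniformly at random. Let $k_r(G)$ be the probability that $r$ such vertices are pairwise adjacent, and let $i_s(G)$ be the probability that no two of $s$ such vertices are adjacent. If $G$ has $n$ vertices then these are the usual densities of $r$-cliques and independent $s$-sets up to $O(1/n)$. In particular, $k_2(G)$ is the edge density. Let $\Pro_{r,s}$ be the set of limits of $(k_2(G),k_r(G),i_s(G))$ along sequences of graphs of growing order, and put
\[
 M_{r,s}(\rho,y):=\max\{x:(\rho,x,y')\in\Pro_{r,s}\text{ for some }y'\ge y\}.
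\]

The two-dimensional versions of this problem are solved. By the Kruskal--Katona theorem~\cite{Kr,Ka}, at edge density $\rho$ the parameter $k_r$ is maximised by the \emph{quasi-clique} $Q_\rho$, which is a clique together with isolated vertices. Similarly, $i_s$ is maximised by the \emph{quasi-star} $S_\rho$, the complement of $Q_{1-\rho}$. Huang, Linial, Naves, Peled and Sudakov~\cite{HLNPS} maximised $k_r$ given $i_s$ when the edge density is free; see also Frankl, Kato, Katona and Tokushige~\cite{FKKT}. Very recently, Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec~\cite{BGLMMV} maximised $k_r+i_r$ at each edge density, extending the asymptotic form of Olpp's theorem to all $r$. In each of these results the optimum is a quasi-clique or a quasi-star.

Much less is known about three densities at once; see Blekherman and Raymond~\cite{BR}, who found the lower boundary for edges and two clique sizes. As far as we know, the function $M_{r,s}$ has not been determined before.

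Our main result determines it for all $r,s\ge3$. The answer involves graphs with three parts. For $a,b,c\ge0$ with $a+b+c=1$, consider the graph that consists of $an$ isolated vertices and a clique of size $bn$ completely joined to an independent set of size $cn$. Its limit $A(a,b,c)$ as $n\to\infty$ has
\begin{equation}\label{eq:A}
 k_r=b^r+rb^{r-1}c,\qquad i_s=(a+c)^s+sa^{s-1}b .
\end{equation}
For $0<\rho<1$, let $\A_\rho$ consist of those $A(a,b,c)$ with $b^2+2bc=\rho$. Let $\B_\rho$ consist of the complements of the members of $\A_{1-\rho}$. Each of these families is an arc that joins $S_\rho$ to $Q_\rho$.

\begin{theorem}\label{th:main}
Let $r,s\ge3$ and $0<\rho<1$. For every $(\rho,x,y)\in\Pro_{r,s}$ there is $T\in\A_\rho\cup\B_\rho$ with $k_r(T)\ge x$ and $i_s(T)\ge y$. Hence, for $0\le y\le i_s(S_\rho)$,
\[
 M_{r,s}(\rho,y)=\max\{k_r(T):T\in\A_\rho\cup\B_\rho,\ i_s(T)\ge y\}.
\]
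\end{theorem}

For no choice of $r$, $s$ and $\rho$ can either family be omitted (Proposition~\ref{pr:both}). On the other hand, the third part is never needed for a linear objective.

\begin{theorem}\label{th:linear}
Let $\Lambda=\sum_{r\ge3}\alpha_rk_r+\sum_{s\ge3}\beta_si_s$ be a finite sum with non-negative coefficients and let $0<\rho<1$. Then every graph $G$ of order $n\to\infty$ and edge density $\rho+o(1)$ satisfies
\[
 \Lambda(G)\le\max\{\Lambda(Q_\rho),\Lambda(S_\rho)\}+o(1).
\]
\end{theorem}

The case $\Lambda=k_r+i_r$ is the result of~\cite{BGLMMV} mentioned above. As in that paper, we pass to threshold graphs and perturb their outer parts. The deformation used there has one free parameter once the edge density is fixed, which is not enough to control $k_r$ and $i_s$ separately. We compute the second variation in three variables and show that it is positive in the direction that preserves two of the three densities.

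Next, we turn to the minimum of $k_r+i_r$ at edge density $\rho$. Denote its limiting value by
\[
 m_r(\rho):=\min\{x+y:(\rho,x,y)\in\Pro_{r,r}\}.
\]
Taking complements shows that $m_r(\rho)=m_r(1-\rho)$. The function $m_3$ is given by Goodman's theorem~\cite{Go}. The function $m_4$ is plotted from numerical experiments in~\cite{BGLMMV}, where it is noted that its exact value is unknown. Finding all of $m_r$ would determine the Ramsey multiplicity constant of $K_r$, which is open for every $r\ge4$ (see~\cite{Th,PPSS}). We do not achieve this, but we find $m_r$ at an infinite sequence of densities for each $r$. Write
\[
 \Phi_r(q):=q^{r-1}+\prod_{j=1}^{r-1}(1-jq).
\]
The balanced complete $k$-partite graph $T^k_n$ on $n$ vertices has $k_r+i_r=\Phi_r(1/k)+o(1)$.

\begin{theorem}\label{th:lower}
Let $r\ge4$.
\begin{enumerate}
\item Suppose that $r\ge5$ and $0<q\le1/(r-1)$, or that $r=4$ and $q\in(0,1/4]\cup\{1/3\}$. Then $m_r(1-q)\ge\Phi_r(q)$, with equality if and only if $1/q$ is an integer.
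\item If $k\ge r-1$ is an integer, then every $n$-vertex graph with $k_2=1-1/k+o(1)$ and $k_r+i_r=\Phi_r(1/k)+o(1)$ can be made isomorphic to $T^k_n$ by changing $o(n^2)$ adjacencies.
\item If $k$ is an integer with $2\le k\le r-2$, then $m_r(1-1/k)<\Phi_r(1/k)$.
\end{enumerate}
\end{theorem}

For $q\le1/5$, the values plotted in~\cite{BGLMMV} agree with $\Phi_4(q)=1-6q+11q^2-5q^3$. Theorem~\ref{th:lower} shows that this is a valid lower bound, attained only when $1/q$ is an integer.

Section~\ref{se:prelim} sets up the two symmetrisation tools that we use. Theorems~\ref{th:main} and~\ref{th:linear} are proved in Section~\ref{se:upper} and Theorem~\ref{th:lower} in Section~\ref{se:lower}.

\section{Preliminaries}\label{se:prelim}

Asymptotic notation refers to $n\to\infty$ unless we say otherwise. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$ and $\overline G$ for the complement of $G$.

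\subsection{Threshold patterns}

A \emph{pattern} $T$ is a sequence of \emph{blocks} with positive weights $x_1,\dots,x_m$ of sum~$1$, where the blocks are alternately \emph{full} and \emph{empty}. It describes the graphs with parts of sizes $(x_j+o(1))n$ in which two vertices, lying in parts $i\le j$, are adjacent exactly when block $i$ is full. Let $u_j$ and $v_j$ be the total weights of the full and of the empty blocks among the first $j$ blocks. A clique has at most one vertex in the empty blocks, and an independent set has at most one vertex in the full blocks. So the limiting densities are
\begin{equation}\label{eq:dens}
 k_r(T)=u_m^r+r\sum_{j\text{ empty}}x_ju_j^{r-1},\qquad
 i_s(T)=v_m^s+s\sum_{j\text{ full}}x_jv_j^{s-1}.
\end{equation}
Complementation exchanges full and empty blocks.

A block of weight zero can be deleted, and consecutive blocks of the same kind can be merged. Thus the patterns with at most $N$ blocks are parametrised by two closed simplices, on which the functions~\eqref{eq:dens} are continuous. The patterns of edge density $\rho$ with at most three blocks form the set $\A_\rho\cup\B_\rho$. Those with at most two blocks are $Q_\rho$ and $S_\rho$.

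The following reduction uses the transformation of Kelmans~\cite{Ke}. Its effect on cliques and independent sets was established by Csikv\'ari~\cite{Cs}; see also~\cite{HLNPS,BGLMMV}.

\begin{lemma}\label{lm:threshold}
For every $n$-vertex graph $G$ there is a pattern $T$ such that $|k_2(T)-k_2(G)|\le1/n$ and, for all $r,s\ge3$, we have $k_r(T)\ge k_r(G)$ and $i_s(T)\ge i_s(G)-\binom s2/n$.
\end{lemma}

\begin{proof}
Suppose that for some vertices $u,v$ neither of the sets $X:=\Gamma(u)\setminus\{v\}$ and $Y:=\Gamma(v)\setminus\{u\}$ contains the other. Join $u$ to $X\cap Y$ and $v$ to $X\cup Y$ instead. This keeps the number of edges and increases the sum of the squares of the degrees.

Let $Z$ be any vertex set that avoids $u$ and $v$. The number of cliques among the two sets $Z\cup\{u\}$ and $Z\cup\{v\}$ does not decrease. Whether $Z$ or $Z\cup\{u,v\}$ is a clique is unaffected. The same holds for independent sets.

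After finitely many steps we reach a graph in which any two neighbourhoods are nested in the above sense. Every non-empty induced subgraph of it has a dominating or an isolated vertex, because any non-neighbour of a vertex of maximum degree is isolated. Remove such vertices one at a time. Turn each of them into a block of weight $1/n$, full if the vertex was dominating and empty otherwise. The densities of the resulting pattern differ from those of the graph only through samples with a repeated vertex. Such samples can only increase $k_r$.
\end{proof}

\subsection{Linear inequalities between clique densities}

The next lemma is due to Bollob\'as~\cite{Bo}. Its proof is an instance of Zykov symmetrisation~\cite{Zy}.

\begin{lemma}\label{lm:Bollobas}
Let $c_2,\dots,c_r$ be reals such that $\sum_{j=2}^rc_j\prod_{i=1}^{j-1}(1-i/m)\ge0$ for every integer $m\ge1$. Then $\sum_{j=2}^rc_jk_j(G)\ge0$ for every graph $G$.
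\end{lemma}

\begin{proof}
Allow the vertices to be sampled from an arbitrary distribution $x$ on $V(G)$. Among the distributions that minimise $\sum_jc_jk_j$, take one with the smallest support. Let $u\ne v$ lie in the support. If only $x_u$ and $x_v$ vary, with a fixed sum, then the objective has the form $C_0+C_1x_u+C_2x_v+C_3x_ux_v$.

If $C_3\ge0$ then it is concave, so one of the two weights can be made zero at no cost. This contradicts our choice, and hence $C_3<0$. In particular $u$ and $v$ are adjacent, so the support is a clique. By symmetry $C_1=C_2$, and $C_3<0$ now forces $x_u=x_v$. Thus $x$ is uniform on a clique, and the minimum is non-negative by assumption.
\end{proof}

\section{Maximising cliques and independent sets}\label{se:upper}

\subsection{Moving the outer blocks}

Let $\Lambda$ be as in Theorem~\ref{th:linear} and define
\[
 f(t):=\sum_r\alpha_r\,r(r-1)t^{r-2},\qquad g(t):=\sum_s\beta_s\,s(s-1)t^{s-2}.
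\]
Both functions are non-decreasing and convex for $t\ge0$.

Take a pattern with $m\ge3$ blocks, the first of which is full. Put
\[
 u:=x_1,\qquad v:=x_2,\qquad h:=x_3,\qquad w:=u+h .
\]
If $m\ge4$, put also $\ell:=x_4$ and $z:=v+\ell$. We use the following local coordinates.
\begin{itemize}
\item If $m=3$, the variables are $u,v$, and $w=1-v$.
\item If $m=4$, the variables are $u,v,w$, and $z=1-w$.
\item If $m\ge5$, the variables are $u,v,w$, while $z$, $w+x_5$ and $x_6,\dots,x_m$ stay fixed.
\end{itemize}
Let $\bar f$ be the average of $f$ over $[u,w]$. Let $\bar g_1$ and $\bar g_2$ be the averages of $g$ over $[0,v]$ and $[v,z]$. Below, all formulas that involve differentiation in $w$ are to be ignored when $m=3$.

\begin{lemma}\label{lm:deriv}
Let $\mu$ be a real and $L:=\Lambda-\mu k_2$. Then $\nabla k_2=2(v,-h,\ell)$ and
\begin{equation}\label{eq:grad}
\begin{split}
 L_u&=v\,\big(f(u)-2\mu-\bar g_1\big),\\
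 L_v&=-h\,\big(\bar f-2\mu-g(v)\big),\\
 L_w&=\ell\,\big(f(w)-2\mu-\bar g_2\big).
\end{split}
\end{equation}
Put $\gamma:=g(v)-\bar g_1$ and, if $m\ge4$, $\delta:=\bar g_2-g(v)$. At a critical point of $L$ we have
\begin{equation}\label{eq:hess}
\begin{gathered}
 L_{uu}=vf'(u),\qquad L_{vv}\ge hg'(v),\qquad L_{ww}\ge\ell f'(w),\\
 L_{uv}=-\gamma,\qquad L_{vw}=-\delta,\qquad L_{uw}=0.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(t):=\int_0^t(f-2\mu)$ and $\psi(t):=\int_0^tg$. If $m\ge5$ then, by~\eqref{eq:dens}, we have up to an additive constant that
\[
 L=v\varphi(u)+(z-v)\varphi(w)+(w-u)\psi(v)-w\psi(z).
\]
If $m=4$ then
\[
 L=v\varphi(u)+(1-w-v)\varphi(w)+(w-u)\psi(v)+\int_0^w\varphi+\int_0^{1-w}\psi,
\]
and if $m=3$ then
\[
 L=v\varphi(u)+(1-u-v)\psi(v)+\int_0^{1-v}\varphi+\int_0^v\psi .
\]
In each case differentiation gives~\eqref{eq:grad}. The coefficient at $-\mu$ in~\eqref{eq:grad} is $\nabla k_2$.

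At a critical point the brackets in~\eqref{eq:grad} vanish, so only they need to be differentiated. This gives the stated values of $L_{uu}$ and $L_{uw}$, as well as $L_{uv}=-(g(v)-\bar g_1)$ and $L_{vw}=-(f(w)-\bar f)$. The vanishing of the last two brackets shows that $f(w)-\bar f=\delta$.

Finally, $L_{vv}=hg'(v)$, with an additional term $f(w)-\bar f\ge0$ if $m=3$. Likewise $L_{ww}=\ell f'(w)$, with an additional term $g(z)-\bar g_2\ge0$ if $m=4$.
\end{proof}

We will use the following consequence of the chain rule. Suppose that $L$ is the sum of an objective function and a linear combination of some constraint functions, and that a smooth curve keeps the constraints constant. If the curve passes through a critical point of $L$ with velocity $\xi$, then the objective along the curve has first derivative $0$ and second derivative $\xi^{\mathsf T}(\nabla^2L)\,\xi$ at that point.

\subsection{Proof of Theorem~\ref{th:main}}

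The required positivity comes from an inequality for monomials.

\begin{lemma}\label{lm:monomial}
Let $g(t)=Ct^p$ with $C>0$ and an integer $p\ge1$. Let $v,\ell>0$ and define $\gamma$ and $\delta$ as in Lemma~\ref{lm:deriv}. Then $\gamma,\delta>0$ and
\[
 g'(v)(\gamma+\delta)\ge2\gamma\delta\left(\frac1v+\frac1\ell\right).
\]
\end{lemma}

\begin{proof}
We have $\gamma=\frac p{p+1}g(v)$, so $g'(v)=(p+1)\gamma/v$. With $\theta:=\ell/v$, the binomial theorem gives
\[
 R:=\frac\delta\gamma=\sum_{j=1}^pc_j\theta^j,\qquad\text{where } c_j:=\frac1p\binom{p+1}{j+1}.
\]
After multiplication by $\ell/\gamma^2$, the required inequality becomes
\[
 \theta(p+1)+\theta(p-1)R\ge2R .
\]
It holds term by term, since $2c_1=p+1$ and $2c_{j+1}=\frac{2(p-j)}{j+2}\,c_j\le(p-1)c_j$ for $1\le j<p$.
\end{proof}

\begin{lemma}\label{lm:improve}
Let $r,s\ge3$ and let $T$ be a pattern with $m\ge4$ blocks. Then some pattern $T'$ with $m$ blocks and the same edge density satisfies $k_r(T')\ge k_r(T)$ and $i_s(T')\ge i_s(T)$, with at least one of these inequalities being strict.
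\end{lemma}

\begin{proof}
By taking the complement and exchanging $r$ and $s$, we can assume that the first block is full. For a tangent vector $\xi=(\xi_u,\xi_v,\xi_w)$, put $X:=(v\xi_u,-h\xi_v,\ell\xi_w)$. Apply Lemma~\ref{lm:deriv} to $\Lambda=k_r+i_s$. The derivatives of $k_2$, $k_r$ and $i_s$ in the direction $\xi$ are, respectively,
\begin{equation}\label{eq:three}
 2\,(1,1,1)\cdot X,\qquad \big(f(u),\bar f,f(w)\big)\cdot X,\qquad -\big(\bar g_1,g(v),\bar g_2\big)\cdot X .
\end{equation}
The last two coefficient triples are strictly increasing. So the derivatives of $k_r$ and $i_s$ are non-zero linear forms on the tangent plane of the surface $\{k_2=k_2(T)\}$. Unless one of these forms is a negative multiple of the other, some curve in this surface increases both $k_r$ and $i_s$, and we are done.

Thus we can assume that $T$ is a critical point of $L=k_r+\lambda i_s-\mu k_2$ for some $\lambda>0$ and $\mu$. From now on, let $f$, $g$, $\gamma$ and $\delta$ refer to $\Lambda=k_r+\lambda i_s$. The gradients of $k_2$ and $i_s$ are linearly independent by~\eqref{eq:three}. Hence the points near $T$ at which these two functions keep their values form a smooth curve. The vector $X=(\delta,-\gamma-\delta,\gamma)$ annihilates the first and the third form in~\eqref{eq:three}. So the curve can be parametrised to have velocity
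\[
 \xi=\left(\frac\delta v,\ \frac{\gamma+\delta}h,\ \frac\gamma\ell\right)
\]
at $T$. By~\eqref{eq:hess}, the second derivative of $k_r$ along it is at least
\[
 \frac{f'(u)\delta^2}v+\frac{f'(w)\gamma^2}\ell
 +\frac{\gamma+\delta}h\left[g'(v)(\gamma+\delta)-2\gamma\delta\left(\frac1v+\frac1\ell\right)\right].
\]
The first two terms are positive. The square bracket is non-negative by Lemma~\ref{lm:monomial} with $p=s-2$. Since the first derivative of $k_r$ is zero, $k_r$ strictly increases when we leave $T$ along the curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $T_0$ be any pattern, say with $N$ blocks. Consider the patterns $T$ with at most $N$ blocks such that $k_2(T)=k_2(T_0)$, $k_r(T)\ge k_r(T_0)$ and $i_s(T)\ge i_s(T_0)$. By compactness, one of them maximises $k_r+i_s$. By Lemma~\ref{lm:improve}, it has at most three blocks.

Now take graphs of growing order whose densities converge to $(\rho,x,y)$. Lemma~\ref{lm:threshold} and the previous paragraph replace them by patterns with at most three blocks and with $k_2=\rho+o(1)$, $k_r\ge x-o(1)$ and $i_s\ge y-o(1)$. Any limit point of these patterns is as required. The formula for $M_{r,s}$ follows because every pattern is a limit of graphs.
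\end{proof}

\subsection{Proof of Theorem~\ref{th:linear}}

By continuity, we can assume that some $\alpha_r$ and some $\beta_s$ are positive. Suppose that a pattern $T$ maximises $\Lambda$ among the patterns with at most $N$ blocks and a given edge density. By Lemma~\ref{lm:threshold} and compactness, it is enough to show that $T$ has at most two blocks.

Suppose that $T$ has at least three blocks. By taking the complement, we can assume that the first one is full. Vary only $u$ and $v$, keeping $w$ fixed if $m\ge4$. Since $\nabla k_2\ne0$, the pattern $T$ is a critical point of $L=\Lambda-\mu k_2$ in these two variables for some $\mu$. The values of $L_{uu}$, $L_{uv}$ and $L_{vv}$ in~\eqref{eq:hess} were derived from $L_u=L_v=0$ alone, so they apply here.

The level curve of $k_2$ has tangent vector $(1/v,1/h)$. The second derivative of $\Lambda$ along it is therefore at least
\[
 \frac{f'(u)}v+\frac{g'(v)}h-\frac{2\gamma}{vh}.
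\]
The convex function $g$ lies above its tangent at $v$, so $\gamma=g(v)-\bar g_1\le vg'(v)/2$. Hence the second derivative is at least $f'(u)/v>0$. This contradicts the maximality of $T$.\qed

\subsection{Both families are needed}

\begin{proposition}\label{pr:both}
Let $r,s\ge3$ and $0<\rho<1$. Then the first statement of Theorem~\ref{th:main} becomes false if $\A_\rho\cup\B_\rho$ is replaced by either $\A_\rho$ or $\B_\rho$.
\end{proposition}

\begin{proof}
By complementation, it suffices to show that $\B_\rho$ is not enough. Put $x_0:=k_r(S_\rho)$, $y_0:=i_s(S_\rho)$ and $q:=1-\rho$. We compare the two families under the constraint $i_s\ge y_0-\varepsilon$ as $\varepsilon\to0$.

Parametrise $\A_\rho$ by $b$, which starts from the value $1-\sqrt q$ at $S_\rho$. By~\eqref{eq:A},
\[
 k_r=\tfrac12b^{r-2}\big(r\rho-(r-2)b^2\big),\qquad \frac{dk_r}{db}=r(r-2)b^{r-2}c .
\]
This derivative is positive at $S_\rho$, and $i_s$ is a smooth function of $b$. Thus some member of $\A_\rho$ satisfies the constraint and has $k_r\ge x_0+\Omega(\varepsilon)$.

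A member of $\B_\rho$ is the complement of some $A(a,b,c)$ with $b^2+2bc=q$. Parametrise it by $c$, so that $c=0$ gives $S_\rho$. Then $a=1-\sqrt{q+c^2}$ and $db/dc=-b/(b+c)$. The calculation above, applied to the complement, shows that
\[
 \frac{di_s}{dc}=-\frac{s(s-2)b^{s-1}c}{b+c}.
\]
As $b\ge1-\sqrt\rho>0$, the constraint forces $c=O(\varepsilon^{1/2})$. Furthermore,
\[
 k_r=(a+c)^r+ra^{r-1}b=\big[a^r+ra^{r-1}(1-a)\big]+\binom r2a^{r-2}c^2+O(c^3).
\]
The square bracket has derivative $r(r-1)a^{r-2}(1-a)$ in $a$, while $a=1-\sqrt q-c^2/(2\sqrt q)+O(c^4)$. So the terms of order $c^2$ cancel and $k_r=x_0+O(\varepsilon^{3/2})$. For small $\varepsilon$ this is less than the value obtained in $\A_\rho$.
\end{proof}

\section{Minimising cliques and independent sets}\label{se:lower}

\subsection{Two inequalities}

Let $G$ be a graph and $q:=1-k_2(G)$. For a vertex $v$, let $d(v)$ be the proportion of vertices that are not adjacent to $v$, including $v$ itself. Let $\chi(v)$ be the probability that two random vertices are adjacent to each other while neither is adjacent to $v$. We write $\E$ for the average over $v$.

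We have $\E d=q$ and $i_3=\E[d^2-\chi]$. Inclusion--exclusion gives $k_3=1-3q+3\E d^2-i_3$. Thus the excess in Goodman's triangle bound is
\begin{equation}\label{eq:Delta}
 \Delta:=k_3-(1-q)(1-2q)=\E\big[\chi+2(d-q)^2\big]\ge0 .
\end{equation}
We show that a positive $\Delta$ can save only a limited number of independent sets and must create many cliques.

\begin{lemma}\label{lm:indep}
For every graph and every $s\ge3$, we have $i_s\ge q^{s-1}-\frac54\binom{s-1}2q^{s-3}\Delta$.
\end{lemma}

\begin{proof}
Let $C:=\binom{s-1}2$, and write $d(v)=qy$ and $\chi(v)=\eta\,d(v)^2$. By the union bound, the probability that $s-1$ random vertices span no edge together with $v$ is at least $d(v)^{s-1}\max\{1-C\eta,0\}$. We claim that
\begin{equation}\label{eq:point}
 y^{s-1}\max\{1-C\eta,0\}+\tfrac54C\big(\eta y^2+2(y-1)^2\big)\ge1+(s-1)(y-1)
\end{equation}
for all $y,\eta\ge0$. The lemma follows by multiplying by $q^{s-1}$ and averaging over $v$, since $\E y=1$.

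The left-hand side of~\eqref{eq:point} is affine in $\eta$ on $[0,1/C]$ and non-decreasing afterwards. So it is enough to check the two endpoints. For $\eta=0$ the inequality follows from the convexity of $y^{s-1}$. For $\eta=1/C$, the difference of the two sides is
\[
 \tfrac14-\big(s-\tfrac72\big)(y-1)+\tfrac54(s^2-3s+3)(y-1)^2 .
\]
This quadratic has discriminant $(34-13s-s^2)/4<0$, so it is positive.
\end{proof}

Fix $r\ge4$. Define $P(t):=\prod_{j=2}^{r-1}(1-jt)$ for $0\le t\le1/(r-1)$ and $P(t):=0$ for larger $t$. This function is convex and non-increasing on $[0,\infty)$, and it is strictly convex on $[0,1/(r-1)]$. For an integer $k\ge r-1$, let $H_k$ be the affine function that agrees with $P$ at $1/(k+1)$ and $1/k$. Write its slope as $-2a_k$.

\begin{lemma}\label{lm:clique}
For every graph and every integer $k\ge r-1$, we have $k_r\ge(1-q)H_k(q)+a_k\Delta$.
\end{lemma}

\begin{proof}
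Since $\Delta=k_3-(1-2q)k_2$, the claim can be rewritten as
\[
 k_r\ge H_k(1/2)\,k_2+a_kk_3 .
\]
By Lemma~\ref{lm:Bollobas}, it is enough to verify this when $k_j=\prod_{i=1}^{j-1}(1-i/m)$ for an integer $m\ge1$. For $m=1$ both sides vanish. For $m\ge2$, division by $k_2$ turns the inequality into $P(1/m)\ge H_k(1/m)$. This holds by convexity, because $1/m$ does not lie strictly between $1/(k+1)$ and $1/k$.
\end{proof}

\begin{lemma}\label{lm:slope}
If $r\ge4$, $k\ge r-1$ and $(r,k)\ne(4,3)$, then $a_k>\frac54\binom{r-1}2k^{3-r}$.
\end{lemma}

\begin{proof}
If $r=4$ then $k\ge4$ and $P(t)=1-5t+6t^2$ on the relevant interval. Hence
\[
 a_k=\frac52-3\left(\frac1k+\frac1{k+1}\right)\ge\frac{23}{20}>\frac{15}{16}\ge\frac{15}{4k}.
\]
Let $r\ge5$. On $[0,1/(r-1)]$ we have $P(t)=(1-(r-1)t)R(t)$, where $R(t):=\prod_{j=2}^{r-2}(1-jt)$ is positive and decreasing. It follows that $2a_k\ge(r-1)R(1/(k+1))$. So it suffices to show that
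\[
 \prod_{j=2}^{r-2}\frac{k(k+1-j)}{k+1}>\frac54(r-2).
\]
Here $k/(k+1)\ge4/5$. The factor with $j=2$ is at least $\frac45(r-2)$. There is at least one further factor, and each of them is at least $8/5$. Thus the product is at least $\frac{32}{25}(r-2)$, as needed.
\end{proof}

\subsection{Parts 1 and 2 of Theorem~\ref{th:lower} when $(r,q)\ne(4,1/3)$}

Let $k:=\lfloor1/q\rfloor$ and let $G$ have edge density $1-q+o(1)$. Since $q\le1/k$, Lemmas~\ref{lm:indep}--\ref{lm:slope} give a constant $c>0$ such that
\[
 k_r(G)+i_r(G)\ge q^{r-1}+(1-q)H_k(q)+c\Delta-o(1).
\]
As $1/(k+1)<q\le1/k$, we have $H_k(q)\ge P(q)$, with equality only if $q=1/k$. Also, $q^{r-1}+(1-q)P(q)=\Phi_r(q)$. This proves the lower bound in Part~1 and shows that it is strict unless $q=1/k$. If $q=1/k$ then $T^k_n$ attains it.

For an almost extremal graph we obtain $\Delta=o(1)$. By~\eqref{eq:Delta}, only $o(n^3)$ triples span exactly one edge, and almost all vertices satisfy $d(v)=1/k+o(1)$. By the Induced Removal Lemma~\cite{AFKS}, we can destroy all these triples by changing $o(n^2)$ adjacencies. The new graph is complete multipartite, and almost all of its vertices lie in parts of size $(1/k+o(1))n$. This proves Part~2.\qed

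\subsection{The case $r=4$ and $q=1/3$}

Here we use a sum of squares in the style of Razborov's flag algebras~\cite{Ra}, which is small enough to check by hand. For vertices $u,v$, let $n_j$ be the proportion of vertices adjacent to exactly $j$ of them, and let $D:=d(u)-d(v)$. Define
\[
 \sigma(u,v):=\begin{cases}
 \frac12(n_0+2n_1-4n_2)^2+3D^2,&\text{if $u$ and $v$ are adjacent},\\[2pt]
 \frac1{48}(24n_0-n_1-12n_2)^2,&\text{otherwise}.
 \end{cases}
\]
Each square is an average over two further vertices $w$ and $w'$. Explicitly, suppose that $w$ and $w'$ have $j$ and $j'$ neighbours in $\{u,v\}$, and set $(b_0,b_1,b_2):=(1,2,-4)$ and $(c_0,c_1,c_2):=(24,-1,-12)$.
\begin{itemize}
\item If $uv$ is a non-edge then $w,w'$ contribute $c_jc_{j'}/48$.
\item If $uv$ is an edge then they contribute $b_jb_{j'}/2$. When $j=j'=1$, we also add $3$ if they have the same neighbour in $\{u,v\}$ and subtract $3$ otherwise.
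\end{itemize}
For a $4$-vertex graph $F$, let $\sigma(F)$ be the sum of these contributions over the six choices of $\{u,v\}$. Also, let
\[
 \tau(F):=54\cdot\mathbf 1\big[F\text{ is complete or empty}\big]+e(\overline F)+6\,\mathrm{pm}(\overline F)-6,
\]
where $e$ counts edges and $\mathrm{pm}$ counts perfect matchings. The values of both functions are listed in Table~\ref{ta:cert}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$\overline F$&$\tau(F)$&$\sigma(F)$&$\tau(F)-\sigma(F)$\\ \hline\hline
$4K_1$&$48$&$48$&$0$\\
$K_2+2K_1$&$-5$&$-5$&$0$\\
$2K_2$&$2$&$2$&$0$\\
$K_3+K_1$&$-3$&$-3$&$0$\\
$K_4$&$72$&$72$&$0$\\ \hline
$K_{1,2}+K_1$&$-4$&$-9/2$&$1/2$\\
$K_{1,3}$&$-3$&$-95/16$&$47/16$\\
path with three edges&$3$&$73/48$&$71/48$\\
$C_4$&$10$&$13/12$&$107/12$\\
triangle with a pendant edge&$4$&$-239/48$&$431/48$\\
$K_4$ minus an edge&$11$&$21/2$&$1/2$
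\end{tabular}
\caption{The certificate for $r=4$ and $q=1/3$.}\label{ta:cert}
\end{table}

Let $G$ have edge density $2/3+o(1)$ and let $F$ be induced by a random $4$-subset of $V(G)$. The mean of $\sigma(F)$ is six times the mean of $\sigma(u,v)$ up to $o(1)$, so it is at least $-o(1)$. The mean of $\tau(F)$ is
\[
 54(k_4+i_4)+6q+18q^2-6+o(1)=54(k_4+i_4)-2+o(1).
\]
Since $\tau\ge\sigma$, we obtain $k_4+i_4\ge1/27-o(1)$. As $\Phi_4(1/3)=1/27$ is attained by $T^3_n$, Part~1 follows.

Suppose that $k_4+i_4=1/27+o(1)$. Then the six graphs in the lower part of the table have density $o(1)$. These are exactly the graphs $F$ in which some triple spans one edge. As before, we can make $G$ complete multipartite by changing $o(n^2)$ adjacencies. In the new graph, $\E d^3=i_4\le1/27+o(1)$ and $\E d=1/3+o(1)$. By strict convexity, almost all vertices lie in parts of size $(1/3+o(1))n$. This proves Part~2.\qed

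\subsection{Part 3 of Theorem~\ref{th:lower}}

Let $2\le k\le r-2$, so that $\Phi_r(1/k)=k^{1-r}$. Delete each edge of $T^{k+1}_n$ independently with probability $1/k^2$. The resulting graph has no $r$-clique, and with high probability its edge density is $1-1/k+o(1)$.

An $r$-set that is not contained in one part spans at least $r-1$ edges of $T^{k+1}_n$. So, with high probability,
\[
 i_r\le(k+1)^{1-r}+k^{-2(r-1)}+o(1).
\]
Since $r-1\ge k+1\ge3$, the main term divided by $k^{1-r}$ is
\[
 \left(\frac k{k+1}\right)^{r-1}+k^{1-r}\le\frac1e+\frac18<1 .
\]
Thus $m_r(1-1/k)<\Phi_r(1/k)$.\qed

\section{Concluding remarks}

Theorem~\ref{th:main} gives the value of $M_{r,s}$, but the reduction in Lemma~\ref{lm:threshold} does not identify all almost extremal graphs. It would be interesting to know whether they are always close in the edit distance to a member of $\A_\rho\cup\B_\rho$.

The proof of Theorem~\ref{th:lower} does not need the cliques and the independent sets to have the same size. For $r\ge4$, $s\ge3$ and $k\ge r-1$, Lemmas~\ref{lm:indep} and~\ref{lm:clique} show that $T^k_n$ asymptotically minimises $k_r+\lambda i_s$ at edge density $1-1/k$ whenever
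\[
 0\le\lambda\le\frac{4a_kk^{s-3}}{5\binom{s-1}2}.
\]

For $r\ge4$ and $1/2\le\rho<1$, we do not know the value of $m_r(\rho)$ unless $\rho=1-1/k$ with an integer $k\ge r-1$. The natural next step is the range between two such densities, where the minimum of $k_r$ alone is given by Reiher's clique density theorem~\cite{Re}.

\end{document}
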